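\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Rdo}{\mathbb{R}^d_0}
\newcommand{\I}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nua}{\nu^{(\alpha)}}
\newcommand{\tp}{\widetilde p}
\newcommand{\tP}{\widetilde P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\oh}{\overline h}
\newcommand{\uh}{\underline h}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\tr}{tr}

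\begin{document}

\title[Sharp estimates of bound states]{Sharp estimates of bound states and heat kernels for fractional-type Schr\"odinger operators with Hardy potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $H=-L-\kappa|x|^{-\alpha}$ in $L^2(\Rd)$, up to and including the critical coupling, for L\'evy operators $L$ whose jump density is a Dini perturbation of the $\alpha$-stable one near zero. The tail of the density need only be bounded. We determine the order of the singularity of the ground state and show that the loss of energy in the known decay estimates of bound states can be removed for all such $L$ if and only if $\alpha>1$. For $\alpha\le1$ we replace it by a correction of optimal order. Under a Cram\'er condition we obtain matching bounds for every $\alpha$, and exact asymptotics for radial operators, including the relativistic Coulomb Hamiltonian. We also prove the two-sided heat kernel estimate conjectured by Jakubowski, Kaleta and Szczypkowski.
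\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $d\ge1$ and $0<\alpha<2\wedge d$. We write $\Rdo=\Rd\setminus\{0\}$, $B_r=\{|x|<r\}$ and $\hat x=x/|x|$. A symmetric L\'evy density $\nu$ determines the operator $L$ with Fourier multiplier $-\psi$, where
\[
\psi(\xi)=\int_{\Rd}(1-\cos(\xi\cdot y))\nu(y)\dd y .
\]
The density $\nua(y)=c_{d,\alpha}|y|^{-d-\alpha}$ for which $\psi(\xi)=|\xi|^\alpha$ gives the fractional Laplacian $L^{(\alpha)}$. We denote by $p_t$ and $g_\lambda=\int_0^\infty e^{-\lambda t}p_t\dd t$ the heat kernel and the resolvent kernel of $L$, and by $P_t$ and $G_\lambda$ the corresponding convolution operators. Put
\[
\kappa_b=\frac{2^\alpha\Gamma(\frac{\alpha+b}2)\Gamma(\frac{d-b}2)}{\Gamma(\frac b2)\Gamma(\frac{d-\alpha-b}2)},\qquad \kappa^*=\kappa_{(d-\alpha)/2}.
\]
The subject of this paper is the Schr\"odinger operator
\[
H=-L-V,\qquad V(x)=\kappa|x|^{-\alpha},\qquad 0<\kappa\le\kappa^* .
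\]
Throughout, $\delta\in(0,(d-\alpha)/2]$ is the solution of $\kappa_\delta=\kappa$. A \emph{bound state} is a non-zero $\varphi\in L^2(\Rd)$ with $H\varphi=-\lambda\varphi$ for some $\lambda>0$. It is a \emph{ground state} if $-\lambda=\inf\spec(H)$. We take bound states real and ground states positive.

Jakubowski, Kaleta and Szczypkowski \cite{JKS} investigated $H$ under the following assumption.

\medskip
\begin{itemize}
\item[\bfseries(A1)] The function $\nua-\nu$ is non-negative and integrable.
\end{itemize}
\medskip

\noindent For $\kappa<\kappa^*$ their main result \cite[Theorem 1.1]{JKS} gives $|\varphi(x)|\le c|x|^{-\delta}$ near zero and
\begin{equation}\label{eq:old}
|\varphi(x)|\le c(\eps)\sup_{|y|\le R(\eps)}g_{\lambda-\eps}(x-y),\qquad 0<\eps<\lambda\wedge1,
\end{equation}
while the ground state is at least $c\inf_{|y|\le1}g_\lambda(x-y)$. This leaves open whether $\eps$ is needed, whether the ground state is really of order $|x|^{-\delta}$ at zero, and what happens for $\kappa=\kappa^*$. We answer these three questions under a weaker assumption. Let $k=1$ if $\kappa<\kappa^*$ and $k=2$ if $\kappa=\kappa^*$.

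\medskip
\begin{itemize}
\item[\bfseries(D)] The density $\nu$ is bounded outside $B_1$, and on $B_1$ it satisfies
\[
\nu(y)\le c\,\nua(y),\qquad |\nu(y)-\nua(y)|\le\eta(|y|)\nua(y)+\sigma(y),
\]
where $0\le\sigma\in L^1$, and $\eta\colon(0,1]\to[0,\infty)$ is non-decreasing with
\[
\int_0^1\eta(r)|\log r|^{k-1}\frac{\mathrm dr}r<\infty .
\]
\end{itemize}
\medskip

\noindent Assumption (A1) implies (D) with $\eta=0$. The tempered densities $e^{-|y|^\beta}\nua(y)$ satisfy (D) for all $\beta>0$, but (A1) only for $\beta>\alpha$. We show in Section \ref{sec:H} that under (D) the operator $-L-V$ is bounded below on $C_c^\infty(\Rdo)$, and $H$ stands for its Friedrichs extension. For $\kappa<\kappa^*$ this is the form sum used in \cite{JKS}.

To state the first result, let $f(x)=|x|^{-\alpha-\delta}\I_{B_1}(x)$ and
\[
J(t)=\int_0^t\frac{\mathrm ds}{(1+s)^\alpha},\qquad
\Phi=G_\lambda f,\qquad
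\Phi_a=\int_0^\infty e^{-\lambda t+aJ(t)}P_tf\dd t .
\]
The notation $u\asymp w$ means that $u/w$ lies between two positive constants.

\begin{theorem}\label{th:main}
Assume \textup{(D)} and $0<\kappa\le\kappa^*$. Every bound state $\varphi$, with eigenvalue $-\lambda$, has a version continuous on $\Rdo$, for which the following holds.
\begin{itemize}
\item[(a)] There are $a,c_1,c_2>0$ such that
\[
|\varphi(x)|\le c_1\Phi_a(x)\le c_2e^{c_2J(|x|)}\Phi(x),\qquad x\in\Rdo .
\]
\item[(b)] If $\varphi$ is a ground state, then $\varphi\ge c\,\Phi$ on $\Rdo$, and for every $R>0$
\[
\varphi(x)\asymp\Phi(x)\asymp|x|^{-\delta},\qquad 0<|x|\le R .
\]
\item[(c)] If $\alpha>1$, then $|\varphi|\le c\,\Phi$, and a ground state satisfies
\[
\varphi(x)\asymp\int_{B_1}g_\lambda(x-y)|y|^{-\alpha-\delta}\dd y,\qquad x\in\Rdo .
\]
\end{itemize}
\end{theorem}

Part (a) implies \eqref{eq:old}, because $J(t)=o(t)$. Part (c) gives \eqref{eq:old} with $\eps=0$ and $R=1$, however irregular the tail of $\nu$ may be. Proposition \ref{prop:opt} shows in what sense the theorem is optimal. For every $\alpha\le1$, part (c) fails even under (A1), and the order of $J$ in (a) cannot be lowered. Part (b) fails for $\eta(r)=\log^{-k}(e/r)$, the borderline case of the integral condition in (D).

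For $\alpha\le1$ the potential is of long range, and it can change the decay of $\varphi$. Our second result computes this effect for exponentially light tails. Let
\[
\omega(\xi)=\int_{\Rd}(\cosh(\xi\cdot y)-1)\nu(y)\dd y,\qquad \cK=\{\omega\le\lambda\},\qquad S_0(x)=\sup_{\xi\in\cK}\xi\cdot x .
\]
We use the following condition of Cram\'er type.

\medskip
\begin{itemize}
\item[\bfseries(C)] There are $c,\eps>0$ such that $\nu(y)\le ce^{-S_0(y)-4\eps|y|}$ for $|y|\ge1$.
\end{itemize}
\medskip

\noindent It holds for all $\lambda$ if $\nu$ decays superexponentially, and for all bound states of the relativistic Coulomb model. Under (C), $\omega$ is smooth with positive definite Hessian near the compact convex set $\cK$, so $\partial\cK$ is smooth and positively curved. Hence $S_0$ is a norm which is smooth on $\Rdo$, and
\begin{equation}\label{eq:v}
\omega(\nabla S_0(x))=\lambda,\qquad \nabla\omega(\nabla S_0(x))=v(x)\hat x,
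\end{equation}
where $v>0$ is smooth and homogeneous of degree $0$. For $1\le j\le N:=\lfloor1/\alpha\rfloor$ we define $S_j$ recursively. Let $F_j(x)$ be the coefficient of $s^j$ in the Taylor expansion of $\omega\big(\sum_{i<j}s^i\nabla S_i(x)\big)+sV(x)$ at $s=0$. It is homogeneous of degree $-j\alpha$, and we set
\[
S_j(x)=-\frac{|x|F_j(x)}{(1-j\alpha)v(x)}\quad\text{if } j\alpha<1,\qquad
S_j(x)=-\frac{|x|F_j(x)}{v(x)}\log|x|\quad\text{if } j\alpha=1 .
\]
In particular $F_1=V$. Finally, let $S=S_0+\dots+S_N$.

\begin{theorem}\label{th:cramer}
Assume \textup{(D)} and $0<\kappa\le\kappa^*$. Let $\varphi$ be a bound state whose eigenvalue $-\lambda$ is such that \textup{(C)} holds.
\begin{itemize}
\item[(a)] We have $|\varphi(x)|\le c|x|^{-(d-1)/2}e^{-S(x)}$ for $|x|\ge1$. If $\varphi$ is a ground state, then
\[
\varphi(x)\asymp|x|^{-(d-1)/2}e^{-S(x)},\qquad|x|\ge1 .
\]
\item[(b)] Let $\nu$ be radial, regard $\omega$ as a function of $|\xi|$, and put $r_0=(\kappa/\lambda)^{1/\alpha}$. There is a continuous function $Y$ on the unit sphere such that, as $|x|\to\infty$,
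\[
\varphi(x)=\big(Y(\hat x)+o(1)\big)|x|^{-(d-1)/2}\exp\Big(-\int_{r_0}^{|x|}\omega^{-1}(\lambda-\kappa r^{-\alpha})\dd r\Big).
\]
For a ground state, $Y$ is a positive constant.
\end{itemize}
\end{theorem}

Bounds of the form \eqref{eq:old} go back to Carmona, Masters and Simon \cite{CMS}, who treated Kato class potentials. Kaleta and L\H orinczi \cite{KL} gave conditions under which a ground state is comparable with $\nu$ at infinity. The closest later work is that of Kaleta, Schilling and Sztonyk \cite{KSS}. For densities with a regular decreasing profile they proved this comparability when the profile is subexponential, and also for radial exponential densities when $\lambda$ exceeds an explicit threshold. Below the threshold, where (C) holds, their two-sided bounds have the form $e^{-(\omega^{-1}(\lambda)\pm\eps)|x|}$. Theorem \ref{th:cramer} turns these into asymptotics. We do not claim matching bounds at infinity when $\alpha\le1$ and (C) fails. Apart from cases such as those of \cite{KL,KSS}, the factor $e^{cJ(|x|)}$ then separates our upper and lower bounds.

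Near the origin more was known for relativistic operators. Their subcritical ground states were bounded from below in \cite{JKS} by means of \cite{JKS2}, local asymptotics were studied by Fall and Felli \cite{FF}, and Frank and Merz \cite{FM} obtained the upper bound up to the critical coupling. For general $L$, the lower bound was shown in \cite[Theorem 1.3]{JKS} to be equivalent to a lower estimate of the kernel $\tp(t,x,y)$ of $e^{-tH}$, provided that $\kappa<\kappa^*$, a ground state exists, and (A1) and the next condition hold.

\medskip
\begin{itemize}
\item[\bfseries(A2)] There is a positive, radial, radially non-increasing function $n$ such that $\nu\asymp n$ and $(n\wedge1)*(n\wedge1)\le c\,(n\wedge1)$.
\end{itemize}
\medskip

\noindent Put $h_t(x)=1+t^{\delta/\alpha}|x|^{-\delta}$ and $h=h_1$. The upper bound in our last theorem is \cite[Theorem 1.2]{JKS}, and the lower bound was conjectured there. It was known for $L^{(\alpha)}$ \cite{BGJP} and for relativistic stable operators \cite{JKS2}.

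\begin{theorem}\label{th:heat}
Assume \textup{(A1)}, \textup{(A2)} and $0<\kappa\le\kappa^*$. For every $T>0$,
\[
\tp(t,x,y)\asymp h_t(x)h_t(y)\,p_t(y-x),\qquad x,y\in\Rdo,\ 0<t\le T .
\]
\end{theorem}

The proofs compare $\varphi$ with super- and subsolutions, as is classical for the Laplacian \cite{Agmon}. After the preliminaries of Section \ref{sec:free}, we build barriers at the origin from series of powers in Section \ref{sec:H}. Dynkin's formula transfers them to the perturbed semigroup; see \cite{BGJP,JS} for this technique. Theorem \ref{th:main} is proved in Section \ref{sec:bound}. The idea of producing supersolutions as weighted time integrals of $P_t$ is due to Bogdan, Dyda and Kim \cite{BDK}. Our observation is that times larger than a multiple of $|x|$ are negligible in $\Phi_a(x)$ for every $\nu$, so that weights of the form $e^{aJ}$ serve for all tails. Section \ref{sec:cramer} contains a WKB construction; for Agmon-type estimates for jump processes in the semiclassical setting, see \cite{KLR}. Theorem \ref{th:heat} is proved in Section \ref{sec:heat}, and Section \ref{sec:rel} treats the relativistic Coulomb model.

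From now on (D) is assumed. Constants may depend on $H$ and $\varphi$, and $c$ may change from line to line. Relations between functions hold almost everywhere, and hence everywhere on $\Rdo$ when both sides are continuous.

\section{Free operators and their kernels}\label{sec:free}

\subsection{Heat kernels}
Since $\eta(0+)=0$, we have $\psi(\xi)/|\xi|^\alpha\to1$ as $|\xi|\to\infty$. Thus $p_t(x)$ is jointly continuous, vanishes as $|x|\to\infty$, and satisfies $p_t(0)>0$ and $p_t\le c(1+t^{-d/\alpha})$. The next lemma is standard. We include a proof because $\nu$ is not assumed to be regular.

\begin{lemma}\label{lem:free}
\textup{(a)} For each $\rho>0$, $p_t(x)$ is bounded on $\{t>0,\ |x|\ge\rho\}$.

\textup{(b)} There is $c$ such that $p_t(x)\ge e^{-ct}$ for $t\ge c(1+|x|)$. In particular, $g_\lambda(x)\ge e^{-c(\lambda)(1+|x|)}$.

\textup{(c)} Let $K=\int_0^\infty w(t)p_t\dd t$ with $0\le w\in L^1(0,\infty)$, and let $|F|\le cVh$. Then $K$ and $K*F$ are continuous on $\Rdo$ and vanish at infinity.
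\end{lemma}

\begin{proof}
(a) We may assume $t\le1$. Let $0<r<1$ and let $p^r_t$ be the heat kernel for the density $\nu\I_{B_r}$, so that $p^r_t\le ct^{-d/\alpha}$. The kernel $p_t$ is the convolution of $p_t^r$ with a compound Poisson law, whence $p_t\le p^r_t+t\sup_{|y|\ge r}\nu(y)$. For $s\ge0$,
\[
\int e^{sy_i}p^r_t(y)\dd y=\exp\Big(t\int_{B_r}(\cosh(sy_i)-1)\nu(y)\dd y\Big)\le\exp(cte^{sr}).
\]
Chebyshev's inequality with $s=r^{-1}\log(1/t)$ gives, for $|x|\ge\rho$,
\[
p^r_t(x)\le2\|p^r_{t/2}\|_\infty\int_{|y|\ge\rho/2}p^r_{t/2}(y)\dd y\le c\,t^{-d/\alpha+\rho/(2r\sqrt d)} .
\]
This is bounded if $r$ is small enough.

(b) Choose $r,c_1>0$ with $p_s\ge c_1$ on $B_{3r}$ for $1\le s\le2$. Let $t\ge1$, $n=\lfloor t\rfloor$ and $|x|\le nr$. Write $p_t=p_{t/n}^{*n}$ and restrict the $j$th intermediate point to $jx/n+B_r$. This yields $p_t(x)\ge c_1^n|B_r|^{n-1}$.

(c) For $K$ use (a) and dominated convergence. Since $K\in L^1$, the functions $K*(F\I_{\{1/n<|x|<n\}})$ are continuous and vanish at infinity. They converge to $K*F$ uniformly outside each $B_\rho$. Indeed, $K$ is bounded outside $B_{\rho/2}$, the function $F$ is integrable near zero because $\alpha+\delta<d$, and $F$ vanishes at infinity.
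\end{proof}

\subsection{Weak equations and a maximum principle}
Let $\cX=L^1+L^\infty$. For $\phi\in C_c^\infty$ we have $L\phi\in L^1\cap L^\infty$, so duality defines $Lz$ as a distribution for every $z\in\cX$. By Fubini's theorem,
\begin{equation}\label{eq:pointwise}
Lz(x)=\frac12\int\Delta_yz(x)\nu(y)\dd y,\qquad\Delta_yz(x)=z(x+y)+z(x-y)-2z(x),
\end{equation}
on each open set where $\int|\Delta_yz|\nu(y)\dd y$ is locally integrable, in particular where $z$ is $C^2$. For $z,F\in\cX$ and $\lambda>0$,
\begin{equation}\label{eq:weak}
(\lambda-L)z=F\quad\Longleftrightarrow\quad z=G_\lambda F .
\end{equation}
If $z,Lz\in\cX$, then Dynkin's formula holds:
\begin{equation}\label{eq:dynkin}
z=e^{\mu t}P_tz-\int_0^te^{\mu s}P_s(L+\mu)z\dd s,\qquad t>0,\ \mu\in\R .
\end{equation}
Convolution with a test function reduces both statements to the classical case of smooth functions with bounded derivatives. We write $\cA=\lambda-L-V$.

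\begin{lemma}\label{lem:max}
Suppose that $V\le\lambda/2$ outside $B_\rho$. Let $z\in\cX$ be such that $z_+$ is bounded and vanishes at infinity. If $z\le0$ on $B_{\rho+1}$ and $\cA z\le0$ on $\{|x|>\rho\}$, then $z\le0$.
\end{lemma}

\begin{proof}
Let $m=\|z_+\|_\infty$ and let $\phi\in C_c^\infty(B_{1/2})$ be a probability density. If $z*\phi$ is positive somewhere, it attains its maximum at a point $x_0$ with $|x_0|>\rho+1/2$. There $L(z*\phi)(x_0)\le0$, so
\[
\lambda(z*\phi)(x_0)\le((Vz)*\phi)(x_0)\le\lambda m/2 .
\]
Thus $z*\phi\le m/2$ for every such $\phi$, which forces $m=0$.
\end{proof}

\section{Barriers and Schr\"odinger semigroups}\label{sec:H}

\subsection{Barriers at the origin}
Let $w_b(x)=|x|^{-b}$. We use the classical identity $L^{(\alpha)}w_b=-\kappa_b|x|^{-\alpha}w_b$, valid for $0<b<d-\alpha$; see e.g.\ \cite{BGJP}. The function $\log\kappa_b$ is symmetric about $(d-\alpha)/2$, and its second derivative is negative because $(\log\Gamma)''$ is strictly decreasing. Hence $\partial_b\kappa_b\asymp(d-\alpha)/2-b$ for $\delta/4\le b<(d-\alpha)/2$. With $\gamma_0=(\delta/4)\wedge(\alpha/2)$ we get
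\begin{equation}\label{eq:kappa}
\kappa_b-\kappa_{b-\gamma}\ge c^{-1}\gamma^k,\qquad\kappa-\kappa_{\delta-\gamma}\le c\gamma^k,\qquad \delta/2\le b\le\delta,\ 0\le\gamma\le\gamma_0 .
\end{equation}

Put $\gamma_j=2^{-j}\gamma_0$, $a_0=1+e\eta(1)$ and $a_j=e\eta(e^{-1/\gamma_{j-1}})$ for $j\ge1$. By (D) we have $\int_0^\infty\eta(e^{-s})s^{k-1}\dd s<\infty$, so the condensation test gives $\sum_ja_j\gamma_j^{-k}<\infty$. Define
\[
\Theta(r)=\sum_{j\ge0}a_jr^{\gamma_j},\qquad\Lambda(r)=\sum_{j\ge0}a_j\gamma_j^{-k}r^{\gamma_j}.
\]
Then $\Lambda(0+)=0$ and $\Theta(r)\ge r^{\gamma_0}$. For $r\le1$ we also have $\Theta(r)\ge\eta(r)$, as is seen from the term with the smallest $j$ such that $r\ge e^{-1/\gamma_j}$.

\begin{lemma}\label{lem:powers}
Uniformly in $\delta/4\le b\le\delta$, and for each $\rho>0$,
\begin{align}
\int|\Delta_yw_b(x)|\nu(y)\dd y&\le c(1+|x|^{-\alpha-b}),&&x\ne0,\label{eq:p1}\\
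Lw_b(x)&\ge-c(\rho)w_b(x),&&|x|\ge\rho,\label{eq:p2}\\
\big|Lw_b(x)+\kappa_b|x|^{-\alpha-b}\big|&\le c_1\Theta(|x|)|x|^{-\alpha-b},&&0<|x|\le1/2 .\label{eq:p3}
\end{align}
\end{lemma}

\begin{proof}
Let $r=|x|$. Taylor's formula for $|y|\le r/2$ and a direct estimate for $|y|>r/2$ give $\Delta_yw_b(x)\ge-cr^{-b}(1\wedge|y|^2/r^2)$, which proves \eqref{eq:p2}. They also give
\begin{equation}\label{eq:second}
|\Delta_yw_b(x)|\le cr^{-b}\Big(1\wedge\frac{|y|^2}{r^2}\Big)+\sum_\pm|x\pm y|^{-b}\I_{\{|x\pm y|<r/2\}} .
\end{equation}
This implies \eqref{eq:p1}, since $\nu\le c\nua$ on $B_1$ and $\nu$ is bounded and integrable outside $B_{1/4}$.

Now let $r\le1/2$. We may assume that $\sigma\le c\nua$ on $B_1$ and $\sigma=|\nu-\nua|$ elsewhere. Then $|\nu-\nua|\le\Theta(|y|)\nua+\sigma$ on $\Rd$. By scaling, the integral of \eqref{eq:second} against $|y|^\gamma\nua(y)$ is at most $cr^{\gamma-\alpha-b}$, uniformly in $0\le\gamma\le\gamma_0$. To integrate \eqref{eq:second} against $\sigma$, note that $r/2<|y|<1$ in the last term, and split that term at $|x\pm y|=s:=r^{1+\alpha/d}$. The result is at most
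\[
c\big(r^{-b}+r^{-d-\alpha}s^{d-b}+s^{-b}\big)\le cr^{-b-\alpha b/d}\le cr^{\gamma_0-\alpha-b},
\]
because $b<d/2$ and $\gamma_0\le\alpha/2$. Summation gives \eqref{eq:p3}.
\end{proof}

Let $V_b(x)=\kappa_b|x|^{-\alpha}$ and $W(x)=1+|x|^{\gamma_0-\alpha}$. For $\delta/2\le b\le\delta$ and $A,B>0$ put
\[
m_b=\Lambda(|x|)w_b=\sum_ja_j\gamma_j^{-k}w_{b-\gamma_j},\qquad \oh=B+w_\delta-Am_\delta,\qquad\uh_b=w_b+Am_b,\qquad\uh=\uh_\delta .
\]
By \eqref{eq:p1}, formula \eqref{eq:pointwise} applies to these functions on all of $\Rd$, term by term, and $L$ maps them into $\cX$. Moreover $w_b\le\uh_b\le ch$ uniformly in $b$, and $\uh$ vanishes at infinity.

\begin{lemma}\label{lem:barriers}
There are $A,B,M,c_0>0$ such that $1\le\oh\asymp h$ and
\begin{align}
(M-L-V)\oh&\ge c_0W\oh,\label{eq:super}\\
(M+L+V_b)\uh_b&\ge0,\qquad\delta/2\le b\le\delta .\label{eq:sub}
\end{align}
\end{lemma}

\begin{proof}
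Let $r=|x|$. By \eqref{eq:kappa} and \eqref{eq:p3}, there is $c_2>0$ such that for small $r$, uniformly in $b$,
\[
(L+V_b)m_b\ge\big(2c_2-c_1\Lambda(r)\big)\Theta(r)r^{-\alpha-b}\ge c_2\Theta(r)r^{-\alpha-b}.
\]
Take $A=(c_1+2)/c_2$. Since $\Lambda(0+)=0$ and $m_\delta$ is bounded away from the origin, we have $1\le\oh\asymp h$ for large $B$. Using \eqref{eq:p3} again, for small $r$ we obtain $(L+V_b)\uh_b\ge0$ and
\[
-(L+V)\oh\ge2\Theta(r)r^{-\alpha-\delta}-B\kappa r^{-\alpha}\ge r^{\gamma_0-\alpha-\delta}\ge c_0W\oh .
\]
For the remaining $r$, the functions $L\oh$, $V\oh$ and $W\oh$ are bounded, and $L\uh_b\ge-c\,\uh_b$ by \eqref{eq:p2}. So it suffices to take $M$ large.
\end{proof}

\subsection{The operator $H$ and its semigroup}
For a family $z(t)\ge0$ of functions on $\Rd$, let $\cT z(t)=\int_0^tP_s(Vz(t-s))\dd s$. As in \cite{BHJ,JKS}, consider the perturbation series $\tP_tu=\sum_{n\ge0}\cT^n(P_\cdot u)(t)$, and denote its kernel by $\tp(t,x,y)$. Its Laplace transform at $M$ is
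\[
\cR=\int_0^\infty e^{-Mt}\tP_t\dd t=\sum_{n\ge0}(G_MV)^nG_M=G_M+G_MV\cR .
\]

\begin{proposition}\label{prop:H}
The operator $-L-V$ is bounded below on $C_c^\infty(\Rdo)$. Its Friedrichs extension $H$ has the following properties.
\begin{itemize}
\item[(a)] $H+M\ge c_0W$ in the sense of forms, $e^{-tH}=\tP_t$ and $(H+M)^{-1}=\cR$.
\item[(b)] $\cR(W\oh)\le\oh/c_0$ and $\|V\cR u\|_{L^1(B_1)}\le c\|u\|_2$. Moreover $\|\I_{B_\rho}\cR\|_{2\to2}\to0$ as $\rho\to0$.
\item[(c)] The essential spectrum of $H$ is $[0,\infty)$. A ground state is positive and unique up to a constant factor. It exists if $\int|y|^2\nu(y)\dd y<\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Put $X=V+c_0W$. By \eqref{eq:weak} and \eqref{eq:super},
\begin{equation}\label{eq:schur}
G_M(V\oh)+c_0G_M(W\oh)\le\oh .
\end{equation}
Schur's test with the function $X^{1/2}\oh$ gives $\|X^{1/2}G_MX^{1/2}\|_{2\to2}\le1$, that is, $X\le M-L$ as forms. So the form $Q$ of $-L-V$ is continuous on the Sobolev space $H^{\alpha/2}(\Rd)$, and $Q+M\ge c_0W$. As $\alpha<d$, the space $C_c^\infty(\Rdo)$ is dense in $H^{\alpha/2}(\Rd)$. Thus the form of $H$ is the closure of $Q$, and the lower bound extends to it by Fatou's lemma. (If $\kappa<\kappa^*$, then $Q$ is already closed, by the Hardy inequality $-L^{(\alpha)}\ge\kappa^*|x|^{-\alpha}$ \cite{Herbst}.)

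If densely defined closed forms with a common lower bound decrease to a closable form, then their operators converge in the strong resolvent sense to the operator of its closure \cite[Theorem VIII.3.11]{Kato}. As in \cite{FM}, we apply this to $-L-V\wedge n$. The semigroups of these operators are given by the perturbation series, so monotone convergence yields $e^{-tH}=\tP_t$.

(b) The first inequality follows by iterating \eqref{eq:schur}. For the second, integrate $G_MV\cR|u|\le\cR|u|$ over $B_1$ and use that $G_M\I_{B_1}$ is bounded below on $B_1$. The last assertion holds because $W^{1/2}\cR$ is bounded, by (a), and $W(x)\to\infty$ as $x\to0$.

(c) By Weyl's theorem, the first claim follows once $\cR-G_M=G_MV\cR$ is shown to be compact. Its kernel is dominated by that of $\cR$, so by (b) it suffices to consider, for $\rho<1$,
\[
\I_{B_\rho^c}G_MV\cR=\I_{B_\rho^c}\big(G_MV\I_{B_{\rho/2}^c}\big)\cR+\big(\I_{B_\rho^c}G_M\I_{B_{\rho/2}}\big)\I_{B_1}V\cR .
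\]
The first bracket is compact on $L^2$, since both the multiplier and the truncated potential are bounded and vanish at infinity. The second is compact from $L^1$ to $L^2$, since the translates of $g_M\I_{B_{\rho/2}^c}\in L^2$ by vectors from $B_{\rho/2}$ form a relatively compact set. Together with (b), this proves compactness.

The kernel of $\cR$ is strictly positive, so the Perron--Frobenius theorem gives the second claim. Finally, if $\psi(\xi)\le c|\xi|^2$ and $u\ne0$ is a test function, then $Q[u(\cdot/r)]\le r^d(cr^{-2}-c^{-1}r^{-\alpha})<0$ for large $r$.
\end{proof}

All our lower bounds at the origin come from the next lemma.

\begin{lemma}\label{lem:submedian}
For every $t>0$ we have $\tP_t\uh\ge e^{-Mt}\uh$.
\end{lemma}

\begin{proof}
Let $\delta/2\le b<\delta$ and $\vartheta=\kappa_b/\kappa<1$. Put $z(t)=e^{-Mt}\uh_b$ and $\overline z(t)=e^{Mt}\oh$. Formula \eqref{eq:dynkin} with $\mu=\pm M$ and Lemma \ref{lem:barriers} give
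\[
z(t)\le P_t\uh_b+\vartheta\,\cT z(t),\qquad\cT\overline z\le\overline z .
\]
Since $z\le c\overline z$, iteration yields $z(t)\le\tP_t\uh_b+c\vartheta^n\overline z(t)$ for all $n$. Hence $e^{-Mt}\uh_b\le\tP_t\uh_b$. Formula \eqref{eq:dynkin} also gives $P_t\oh+\cT\overline z(t)\le\overline z(t)$, so that $\tP_t\oh\le e^{Mt}\oh$. We may therefore let $b\uparrow\delta$ by dominated convergence.
\end{proof}

\section{Pointwise estimates of bound states}\label{sec:bound}

In this section and the next, $\varphi$ is a bound state with eigenvalue $-\lambda$. We begin near the origin.

\begin{proposition}\label{prop:origin}
We have $\varphi=G_\lambda(V\varphi)$ and $|\varphi|\le c\,\oh$. The function $\varphi$ has a version which is continuous on $\Rdo$ and vanishes at infinity. If $\varphi$ is a ground state, then $\varphi(x)\ge c|x|^{-\delta}$ on $B_1$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:H}, we have $\lambda<M$, $\varphi=(M-\lambda)\cR\varphi$ and $V\varphi\in L^1+L^2\subset\cX$. The identity $\cR=G_M+G_MV\cR$ gives $\varphi=G_M((M-\lambda+V)\varphi)$. By \eqref{eq:weak}, this means that $\cA\varphi=0$ and $\varphi=G_\lambda(V\varphi)$.

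Let $0<\rho<1$ and $F=V|\varphi|\I_{B_{\rho/2}}\in L^1$. Then $|\varphi|\le G_\lambda F+cG_\lambda|\varphi|$, and so
\[
|\varphi|\le\sum_{j=1}^nc^{j-1}G_\lambda^jF+c^nG_\lambda^n|\varphi| .
\]
The kernel of $G_\lambda^j$ is a multiple of $\int_0^\infty t^{j-1}e^{-\lambda t}p_t\dd t$, which is bounded outside $B_{\rho/2}$. Also, $G_\lambda^n$ maps $L^2$ to $L^\infty$ if $n\alpha>d/2$. Hence $\varphi$ is bounded outside $B_\rho$.

By Proposition \ref{prop:H}(b), we can fix $\rho$ so small that $T=M\cR\I_{B_\rho}$ satisfies $\|T\|_{2\to2}\le1/2$ and $T\oh\le M\rho^{\alpha-\gamma_0}\cR(W\oh)\le\oh/2$. We have
\[
|\varphi|\le M\cR|\varphi|\le T|\varphi|+c\,\cR1\le T|\varphi|+c_1\oh .
\]
Iteration gives $|\varphi|\le T^n|\varphi|+2c_1\oh$, and thus $|\varphi|\le2c_1\oh$. Continuity and decay now follow from Lemma \ref{lem:free}(c).

Let $\varphi$ be a ground state. Since $\varphi=G_\lambda(V\varphi)$, it is bounded below by a positive constant on each bounded set. The ratio $\uh/(W\oh)$ tends to $0$ at zero and at infinity. So for each $\theta>0$ we have $\uh\le\theta W\oh+c(\theta)\varphi$. By Lemma \ref{lem:submedian},
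\[
\frac{\uh}{2M}\le\cR\uh\le\frac\theta{c_0}\oh+\frac{c(\theta)}{M-\lambda}\varphi .
\]
On $B_1$ we have $\uh\asymp\oh\asymp w_\delta$, so a small $\theta$ gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
For each $\mu>0$, Lemma \ref{lem:powers} gives $c^{-1}f-c\le(\mu-L)w_\delta\le cf+c$. We apply $G_\mu$ and recall that $G_\mu f$ is bounded below on bounded sets, by Lemma \ref{lem:free}(b). This shows that
\begin{equation}\label{eq:local}
G_\mu f\asymp w_\delta\quad\text{on each ball }B_R .
\end{equation}
For a ground state, Proposition \ref{prop:origin} gives $V\varphi\ge cf$, hence $\varphi\ge c\,\Phi$. Together with \eqref{eq:local} and $|\varphi|\le ch$, this proves (b).

We turn to (a). By Lemma \ref{lem:free}(b), there is $c_1>0$ with $\Phi(x)\ge e^{-c_1|x|}$ for $|x|\ge1$. Put
\[
K=1+\frac{4c_1}\lambda,\qquad a=4\kappa(2K)^\alpha,\qquad w(t)=e^{aJ(t)},\qquad\Psi=\int_0^\infty e^{-\lambda t}w'(t)P_tf\dd t .
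\]
Tonelli's theorem gives $G_\lambda\Psi=\int_0^\infty e^{-\lambda t}(w(t)-1)P_tf\dd t$, so
\begin{equation}\label{eq:Phia}
\Phi_a=G_\lambda(f+\Psi).
\end{equation}
We have $w(t)\le ce^{\lambda t/2}$, and $P_tf\le c$ for $t\ge1$. Thus there is $R\ge1$ such that, for $|x|\ge R$, we have $V(x)\le\lambda/2$ and
\[
\int_{K|x|}^\infty e^{-\lambda t}w(t)P_tf(x)\dd t\le ce^{-2c_1|x|}\le\tfrac12\Phi(x)\le\tfrac12\Phi_a(x).
\]
Consequently,
\begin{equation}\label{eq:cut}
\Phi_a(x)\le2\int_0^{K|x|}e^{-\lambda t}w(t)P_tf(x)\dd t,\qquad|x|\ge R .
\end{equation}
In this integral $w'(t)/w(t)=a(1+t)^{-\alpha}\ge a(2K|x|)^{-\alpha}=4V(x)$. Hence $\Psi\ge2V^R\Phi_a$, where $V^R=V\I_{B_R^c}$, and \eqref{eq:Phia} yields
\[
\Phi_a\ge G_\lambda(V^R\Phi_a)+G_\lambda(f+\Psi/2).
\]
On the other hand, $\Psi$ is bounded below on $B_R$ and $|\varphi|\le ch$. So $V|\varphi|\le c_2(f+\Psi/2)$ on $B_R$, and
\[
|\varphi|\le G_\lambda(V^R|\varphi|)+c_2G_\lambda(f+\Psi/2).
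\]
It follows that $z=(|\varphi|-c_2\Phi_a)_+\in L^2$ satisfies $z\le G_\lambda(V^Rz)$. Then $\|z\|_2\le\|z\|_2/2$, and so $|\varphi|\le c_2\Phi_a$.

By \eqref{eq:cut} and the concavity of $J$, we have $\Phi_a(x)\le2e^{aKJ(|x|)}\Phi(x)$ for $|x|\ge R$. On $B_R$ we have $\Phi_a\le cG_{\lambda/2}f\le c\,\Phi$ by \eqref{eq:local}. All these functions are continuous on $\Rdo$ by Lemma \ref{lem:free}(c), so (a) is proved. Part (c) follows, because $J$ is bounded for $\alpha>1$.
\end{proof}

\section{Bound states under the Cram\'er condition}\label{sec:cramer}

\subsection{Approximate solutions}
Assume (C) and fix its constant $\eps$. Let $U=e^{-\Sigma}$, where $\Sigma$ is smooth on $\Rd$ and equals $S(x)+\frac{d-1}2\log|x|$ for $|x|\ge1$. We take $\Sigma$ radial if $\nu$ is radial. Write $r=|x|$, and fix $0<\tau<\alpha/4$ with $2\tau<(N+1)\alpha-1$. By the form of the functions $S_j$,
\begin{equation}\label{eq:symbol}
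\nabla^i(\Sigma-S_0)=O(r^{1-i-2\tau}),\qquad i=1,2,3,\quad r\to\infty .
\end{equation}
Since $S_0$ is a norm, it follows that
\begin{equation}\label{eq:ratio}
U(x+y)\le ce^{S_0(y)+\eps|y|}U(x),\qquad x,y\in\Rd .
\end{equation}
Therefore $\nu_x(y):=\nu(y)U(x+y)/U(x)$ satisfies, uniformly in $x$,
\begin{equation}\label{eq:nux}
\nu_x(y)\le ce^{-3\eps|y|}\quad\text{for }|y|\ge1,\qquad\int|y|^2e^{\eps|y|}\nu_x(y)\dd y\le c .
\end{equation}

\begin{lemma}\label{lem:wkb}
As $r\to\infty$,
\[
\cA U(x)=O(r^{-1-2\tau})U(x),\qquad\mathrm{p.v.}\!\int y\,\nu_x(y)\dd y=-v(x)\hat x+O(r^{-2\tau}).
\]
\end{lemma}

\begin{proof}
Consider $s\mapsto\omega\big(\sum_{j\le N}s^j\nabla S_j\big)+sV$ on $[0,1]$, for large $r$. By \eqref{eq:v}, its value at $0$ is $\lambda$, and its Taylor coefficient of order $1\le j\le N$ is $F_j+v\,\hat x\cdot\nabla S_j=0$. Its derivative of order $N+1$ is $O(r^{-(N+1)\alpha}\log^{N+1}r)$, because $\nabla S_j=O(r^{-j\alpha}\log r)$. Hence
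\begin{equation}\label{eq:eikonal}
\omega(\nabla S)=\lambda-V+O(r^{-1-2\tau}).
\end{equation}

Put $\zeta=\nabla\Sigma(x)$ and $D=\nabla^2\Sigma(x)=O(1/r)$. For $|y|\le r^{1/4}$, Taylor's formula gives
\[
\frac{U(x+y)}{U(x)}=e^{-\zeta\cdot y}\Big(1-\tfrac12Dy\cdot y+O\big(r^{-2}(|y|^3+|y|^4)\big)\Big).
\]
For large $r$, the point $\zeta$ is within distance $\eps$ of $\cK$. By (C) and \eqref{eq:nux}, the region $|y|>r^{1/4}$ then contributes less than any power of $1/r$ to the integrals below. We obtain $\mathrm{p.v.}\int y\,\nu_x(y)\dd y=-\nabla\omega(\zeta)+O(1/r)$, which proves the second claim, and
\[
\frac{LU(x)}{U(x)}=\omega(\zeta)-\tfrac12\tr\big(D\,\nabla^2\omega(\zeta)\big)+O(r^{-2}).
\]
Here $\zeta=\nabla S+\frac{d-1}{2r}\hat x$. By \eqref{eq:v}, \eqref{eq:symbol} and \eqref{eq:eikonal},
\begin{align*}
\omega(\zeta)&=\lambda-V+\frac{(d-1)v}{2r}+O(r^{-1-2\tau}),\\
\tr\big(D\,\nabla^2\omega(\zeta)\big)&=\operatorname{div}\big(\nabla\omega(\nabla S_0)\big)+O(r^{-1-2\tau}).
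\end{align*}
Since $\operatorname{div}(v\hat x)=(d-1)v/r$, the terms containing $v$ cancel in $LU/U$.
\end{proof}

Let $b$ be bounded and $C^2$ on $\Rdo$. We have
\[
L(Ub)(x)=b(x)LU(x)+U(x)\,\mathrm{p.v.}\!\int(b(x+y)-b(x))\nu_x(y)\dd y .
\]
So Lemma \ref{lem:wkb} gives, for large $r$,
\begin{equation}\label{eq:product}
\begin{split}
\Big|\frac{\cA(Ub)(x)}{U(x)}-v\,\hat x\cdot\nabla b(x)\Big|
&\le cr^{-1-2\tau}|b(x)|+cr^{-2\tau}|\nabla b(x)|\\
&\quad+\int|b(x+y)-b(x)-\nabla b(x)\cdot y|\,\nu_x(y)\dd y .
\end{split}
\end{equation}
If $b$ is smooth and homogeneous of degree $0$, the last integrand is at most $c|y|^2r^{-2}\nu_x(y)$, and therefore
\begin{equation}\label{eq:angular}
\cA(Ub)=O(r^{-1-2\tau})U .
\end{equation}

To absorb errors of this size we use
\[
q(s)=(A^2+s^2)^{-(1+\tau)/2},\qquad\beta(s)=\int_{-\infty}^sq(u)\dd u,
\]
with a large constant $A\ge1/\eps$. Note that $|q'|\le q/A$ and $0\le|x+y|-r-\hat x\cdot y\le|y|^2/(2r)$. For $b(x)=\beta(|x|-\rho)$ it follows that
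\[
|b(x+y)-b(x)-\nabla b(x)\cdot y|\le q(r-\rho)\big(r^{-1}+A^{-1}e^{|y|/A}\big)|y|^2 .
\]
We insert this in \eqref{eq:product}, use \eqref{eq:nux}, and fix $A$ large enough. For large $r$, uniformly in $\rho\ge0$, we get
\[
\cA\big(U\beta(|\cdot|-\rho)\big)\ge\big(\tfrac12(\min v)\,q(r-\rho)-cr^{-1-2\tau}\big)U .
\]
Define $Z_\rho=U\cdot(\beta(r)+\beta(r-\rho))$ and $Z^-=U\cdot(2\beta(\infty)-\beta(r))$. Both are comparable with $U$, uniformly in $\rho$. Since $r^{-1-2\tau}=o(q(r))$, there is $R\ge2$ such that
\begin{equation}\label{eq:Z}
V\le\lambda/2,\qquad\cA Z^-\le0,\qquad\cA Z_\rho\ge c^{-1}\big(q(r)+q(r-\rho)\big)U\qquad\text{for }r\ge R,\ \rho\ge0 .
\end{equation}

\subsection{Two-sided estimates and asymptotics}

\begin{lemma}\label{lem:apriori}
Let $\rho\ge R$, $1\le\rho'\le\rho-1$ and $\theta>0$. Suppose that $z\in\cX$ is bounded outside $B_{\rho'}$, vanishes at infinity, and satisfies
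\begin{itemize}
\item[(i)] $|z|\le\theta U$ for $\rho'\le|x|\le\rho+1$;
\item[(ii)] $|\cA z|\le\theta q(|x|)U$ for $|x|>\rho$;
\item[(iii)] $\displaystyle\int_{B_{\rho'}}\frac{|z(y)|}{U(y)}e^{-3\eps|x-y|}\dd y\le\theta e^{-\eps(|x|-\rho)}$ for $|x|>\rho$.
\end{itemize}
Then $|z|\le c\theta U$ outside $B_{\rho'}$, with $c$ independent of $z,\rho,\rho'$ and $\theta$.
\end{lemma}

\begin{proof}
Let $z^\circ=z\I_{B_{\rho'}^c}$. For $|x|>\rho$ we have $\cA z^\circ(x)=\cA z(x)+\int_{B_{\rho'}}z(y)\nu(y-x)\dd y$. By (ii), (iii) and \eqref{eq:nux}, it follows that $|\cA z^\circ|\le c\theta(q(r)+q(r-\rho))U$ there. In view of (i) and \eqref{eq:Z}, Lemma \ref{lem:max} applies to $\pm z^\circ-c\theta Z_\rho$ when $c$ is large enough.
\end{proof}

For $\rho=R$ and $\rho'=1$, condition (iii) holds whenever $\theta\ge c\|z\|_{L^1(B_1)}$.

\begin{proof}[Proof of Theorem \ref{th:cramer}]
(a) Proposition \ref{prop:origin} allows us to take $z=\varphi$, $\rho=R$ and $\rho'=1$ in Lemma \ref{lem:apriori}. This gives the upper bound. If $\varphi$ is a ground state, then $cZ^-\le\varphi$ on $B_{R+1}$ for a small $c>0$. By \eqref{eq:Z} and Lemma \ref{lem:max}, the same holds on $\Rdo$.

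(b) Let $u=\varphi/U$. By (a) and Proposition \ref{prop:origin}, we have $|u|\le ch$.

\emph{Step 1: equicontinuity.} Let $Tx=Ox+y$ with $O$ orthogonal and $|y|\le1/2$, and put $z=\varphi\circ T-\varphi$. Since $L$ commutes with rigid motions, for $r>R$ we have
\[
|\cA z|=|V\circ T-V|\,|\varphi\circ T|\le c|y|r^{-1-\alpha}U\le c|y|q(r)U .
\]
As $T$ tends to the identity, $z\to0$ in $L^1(B_1)$ and uniformly on $\{1\le|x|\le R+1\}$. By Lemma \ref{lem:apriori},
\begin{equation}\label{eq:equi}
\sup_{|x|\ge1}\frac{|\varphi(Tx)-\varphi(x)|}{U(x)}\longrightarrow0\qquad\text{as }T\to\mathrm{id}.
\end{equation}

\emph{Step 2: slow variation.} We claim that for every $\ell>0$,
\begin{equation}\label{eq:slow}
\sup_{|y|\le\ell}|u(x+y)-u(x)|\longrightarrow0\qquad\text{as }|x|\to\infty .
\end{equation}
Let $|x_n|\to\infty$ and $\varphi_n=\varphi(x_n+\cdot)/U(x_n)$. By \eqref{eq:equi} and the Arzel\`a--Ascoli theorem, we may pass to a subsequence along which $\nabla S_0(x_n)\to\xi\in\partial\cK$ and $\varphi_n(y)\to e^{-\xi\cdot y}u_\infty(y)$ locally uniformly. Here $u_\infty$ is the locally uniform limit of $u(x_n+\cdot)$, and it is bounded. It suffices to prove that $u_\infty$ is constant.

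For $\phi\in C_c^\infty$, condition (C) gives $|L\phi(y)|\le ce^{-S_0(y)-4\eps|y|}$. By \eqref{eq:ratio}, we then have $|\varphi_nL\phi|(y)\le ce^{-3\eps|y|}h(x_n+y)$. The integral of this bound over $\{|y|>s\}$ tends to $0$ as $s\to\infty$, uniformly in $n$. We may therefore pass to the limit in the equation $\cA\varphi=0$ and obtain
\[
\int u_\infty(y)\,e^{-\xi\cdot y}(\lambda-L)\phi(y)\dd y=0 .
\]
Take $\phi=e^{\xi\cdot y}\chi$. Then $e^{-\xi\cdot y}(\lambda-L)\phi$ is the image of $\chi$ under the Fourier multiplier $\mathfrak m(\zeta)=\lambda-\omega(\xi+i\zeta)$. This multiplier is smooth with polynomially bounded derivatives, so the identity extends to Schwartz functions $\chi$. Since $\omega(\xi)=\lambda$,
\[
\operatorname{Re}\mathfrak m(\zeta)=\int\cosh(\xi\cdot y)(1-\cos(\zeta\cdot y))\nu(y)\dd y>0,\qquad\zeta\ne0 .
\]
As in the usual proof of the Liouville property, the Fourier transform of $u_\infty$ is then supported at $0$. So $u_\infty$ is a bounded polynomial, and \eqref{eq:slow} follows.

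\emph{Step 3: convergence.} By \eqref{eq:equi}, there are $\rho_n\to\infty$ such that $u(\rho_n\,\cdot)$ converges uniformly on the unit sphere to a continuous function $Y_0$. Given $\theta>0$, choose a smooth $b$, homogeneous of degree $0$, with $|b-Y_0|\le\theta/2$ on the sphere. We apply Lemma \ref{lem:apriori} with $z=\varphi-Ub$, $\rho=\rho_n$ and $\rho'=\rho_n-\ell$.

Since $|z|/U\le ch$, the integral in (iii) is at most $ce^{-2\eps(|x|-\rho+\ell)}$. So (iii) holds for some $\ell\ge1$ independent of $n$. For large $n$, condition (i) holds by \eqref{eq:slow}, and (ii) holds by \eqref{eq:angular}. Hence $|u-b|\le c\theta$ near infinity. As $\theta$ is arbitrary, $u(x)-Y_0(\hat x)\to0$ as $|x|\to\infty$.

Finally, \eqref{eq:eikonal} gives $S'(r)=\omega^{-1}(\lambda-\kappa r^{-\alpha})+O(r^{-1-2\tau})$. The error is integrable, so (b) holds with $Y$ a positive multiple of $Y_0$. A ground state is radial by uniqueness, and its constant $Y$ is positive by (a).
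\end{proof}

\subsection{Optimality of Theorem \ref{th:main}}
In both examples below a ground state exists by Proposition \ref{prop:H}(c).

\begin{proposition}\label{prop:opt}
Let $0<\kappa\le\kappa^*$ and let $\varphi$ be the ground state.
\begin{itemize}
\item[(a)] If $\alpha\le1$ and $\nu=\nua\I_{B_1}$, then \textup{(A1)} holds and
\[
\log\frac{\varphi(x)}{\Phi(x)}=\Big(\frac\kappa v+o(1)\Big)J(|x|)\longrightarrow\infty\qquad\text{as }|x|\to\infty .
\]
Moreover, \eqref{eq:old} is false for $\eps=0$, whatever the radius $R$.
\item[(b)] If $\nu(y)=(1+\eta(|y|))\nua(y)\I_{B_1}(y)$ with $\eta(r)=\log^{-k}(e/r)$, then Proposition \ref{prop:H} remains valid, but $|x|^\delta\varphi(x)\to0$ as $x\to0$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Condition (C) holds. The kernel $g_\lambda$ solves $(\lambda-L)g_\lambda=0$ on $\Rdo$. In view of Lemma \ref{lem:free}, the proof of Theorem \ref{th:cramer}(a) applies to it, with $V$ replaced by $0$ and $S$ by $S_0$. We recover the Ornstein--Zernike estimate $g_\lambda(x)\asymp|x|^{-(d-1)/2}e^{-S_0(x)}$ for $|x|\ge1$; cf.\ \cite{NS}. For large $|x|$ the same estimate then holds for $\Phi(x)$ and for $\sup_{|y|\le R}g_\lambda(x-y)$. It remains to note that $S_0-S=-(1+o(1))S_1=(\kappa/v+o(1))J(|x|)$.

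(b) As $r=|x|\to0$, the quotient $\eta(r|y|)/\eta(r)$ tends to $1$, and for $|y|<1/r$ it is at most $(1+\log_+|y|)^k$. By scaling, \eqref{eq:second} and dominated convergence,
\[
(L-L^{(\alpha)})w_b=-(\kappa_b+o(1))\eta(r)r^{-\alpha-b},
\]
uniformly in $\delta/4\le b\le\delta$. Put $\ell=|\log r|$. By \eqref{eq:kappa}, for small $r$ and $0\le\gamma\le\gamma_0$,
\[
-(L+V)w_{\delta-\gamma}\ge(c_1\ell^{-k}-c_2\gamma^k)e^{-\gamma\ell}r^{-\alpha-\delta}.
\]
Choose $s>0$ so small that $c_1\Gamma(s)>c_2\Gamma(k+s)$, and redefine $\oh=1+\int_0^{\gamma_0}w_{\delta-\gamma}\gamma^{s-1}\dd\gamma$. Near zero we have $\oh\asymp\ell^{-s}r^{-\delta}$ and $-(L+V)\oh\ge c\ell^{-k-s}r^{-\alpha-\delta}$. Hence \eqref{eq:super} holds for large $M$. In Section \ref{sec:free}, in Proposition \ref{prop:H} and in the proof that $|\varphi|\le c\,\oh$, the integral condition in (D) was used only through $\eta(0+)=0$ and \eqref{eq:super} with $\oh\ge1$. Thus $\varphi\le c\ell^{-s}r^{-\delta}$ near zero.
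\end{proof}

\section{Two-sided estimates of heat kernels}\label{sec:heat}

Assume (A1) and (A2), and fix $T>0$. We quote the following facts from \cite[Section 2.3, Theorem 1.2 and Lemma 5.1]{JKS}. They hold for $0<t\le T$ and each fixed $K>0$. The kernel $\tp(t,x,y)$ is continuous in $x,y\in\Rdo$, and
\begin{gather}
\tp(t,x,y)\le ch_t(x)h_t(y)p_t(y-x),\qquad p_t(x)\asymp t^{-d/\alpha}\wedge t\nu(x),\label{eq:known1}\\
p_t(z)\asymp t^{-d/\alpha}\quad\text{and}\quad p_t(x+z)\ge c^{-1}p_t(x)\qquad\text{for }|z|\le Kt^{1/\alpha}.\label{eq:known2}
\end{gather}
The passage to an annulus in the next proof follows \cite[Section 4.2]{BGJP} and \cite[Section 5.2]{JKS}. The new ingredient is Lemma \ref{lem:submedian}, which takes the place of an exactly invariant function.

\begin{proof}[Proof of Theorem \ref{th:heat}]
Let $t\le T$ and $|x|\le t^{1/\alpha}$. We have $h_t(x)\le2t^{\delta/\alpha}\uh(x)$, and $t^{\delta/\alpha}\uh\le ch_t$ on $\Rdo$. So Lemma \ref{lem:submedian} gives
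\[
\int\tp(t,x,z)h_t(z)\dd z\ge c_1h_t(x)
\]
for almost every such $x$. Let $K\ge2$ and $\Omega=\{K^{-1}\le t^{-1/\alpha}|z|\le K\}$. By \eqref{eq:known1}, $\nu\le\nua$ and scaling,
\[
\int_{\Omega^c}\tp(t,x,z)h_t(z)\dd z\le ch_t(x)\int_{\Omega^c}h_t(z)^2p_t(z-x)\dd z\le c_2(K^{2\delta-d}+K^{-\alpha})h_t(x).
\]
Since $2\delta<d$, we can fix $K$ so that the right side is at most $c_1h_t(x)/2$. On $\Omega$ we have $h_t\le1+K^\delta$. Therefore
\begin{equation}\label{eq:mass}
\int_{|z-x|\le(K+1)t^{1/\alpha}}\tp(t,x,z)\dd z\ge c_3h_t(x).
\end{equation}
For $|x|>t^{1/\alpha}$ the same bound follows from $\tp(t,x,z)\ge p_t(z-x)$, \eqref{eq:known2} and $h_t(x)\le2$.

The Chapman--Kolmogorov equation, the symmetry of $\tp$, \eqref{eq:known2} and \eqref{eq:mass} now give
\[
\tp(3t,x,y)\ge\iint\tp(t,x,z)\,p_t(z'-z)\,\tp(t,z',y)\dd z\dd z'\ge c\,h_t(x)h_t(y)p_t(y-x).
\]
This holds for almost all $x,y$, and by continuity for all $x,y\in\Rdo$. We have $h_t\asymp h_{3t}$, and $p_t\asymp p_{3t}$ for $3t\le T$ by \eqref{eq:known1}. This proves the lower bound, and the upper bound is in \eqref{eq:known1}.
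\end{proof}

\section{The relativistic Coulomb model}\label{sec:rel}

We close with the case $d=3$, $\alpha=1$ and
\[
H_m=\sqrt{-\Delta+m^2}-\frac\kappa{|x|},\qquad m>0,\quad0<\kappa\le\frac2\pi .
\]
Here $\kappa=(1-\delta)\tan(\pi\delta/2)$, with $\delta=1$ at the critical coupling. For $\kappa<2/\pi$, \cite[Corollary 6.1]{JKS} determines the ground state at infinity up to factors $e^{\pm\eps|x|}$. We can now remove these factors.

\begin{corollary}
Let $0<\kappa\le2/\pi$ and let $\varphi$ be an eigenfunction of $H_m$ with eigenvalue $E<m$. Then $E>0$. With $\mu=\sqrt{m^2-E^2}$, there is a continuous function $Y$ on the unit sphere such that
\[
\varphi(x)=\big(Y(\hat x)+o(1)\big)\,|x|^{-1+\kappa E/\mu}e^{-\mu|x|},\qquad|x|\to\infty .
\]
The ground state exists. For it, $Y$ is a positive constant and
\[
\varphi(x)\asymp|x|^{-\delta}(1+|x|)^{\delta-1+\kappa E/\mu}e^{-\mu|x|},\qquad x\in\R^3\setminus\{0\}.
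\]
\end{corollary}

\begin{proof}
We take $H=H_m-m$ and $\lambda=m-E$. The corresponding density $\nu$ is radial, satisfies (A1), and is $O(e^{-m|y|})$ at infinity \cite[Example 2.3(a)]{JKS}. By Proposition \ref{prop:H}(c), the ground state exists.

The Hardy inequality gives $H_m\ge\sqrt{-\Delta+m^2}-\sqrt{-\Delta}$. The right side is a bounded operator with a strictly positive Fourier multiplier, so $E>0$. Analytic continuation of $\psi$ gives $\omega(\xi)=m-\sqrt{m^2-|\xi|^2}$ for $|\xi|<m$. Thus $\cK$ is the closed ball of radius $\mu<m$, and (C) holds. Moreover $v=\mu/E$, and so
\[
S(x)=\mu|x|-\frac{\kappa E}\mu\log|x| .
\]
The assertions follow from Theorems \ref{th:main}(b) and \ref{th:cramer}.
\end{proof}

\end{document}
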